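\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fct}[thm]{Fact}

\begin{document}

\title[Measurable solutions without local approximations]{Measurable solutions of local problems need not have local approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a locally checkable labeling problem with inputs which has measurable and Baire measurable solutions on every Borel graph of degree at most $d$, although every randomized local algorithm, however large its radius, fails on the $d$-regular tree with probability at least a fixed $c>0$. We also determine where this can happen: on a Cayley graph exactly when the group is not amenable, and on a class of graphs closed under subgraphs exactly when the class is not hyperfinite.
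\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
In this paper we show that a local problem which can be solved measurably on all graphs of bounded degree need not admit even an approximate local algorithm. Bernshteyn \cite{B} proved that sufficiently fast randomized distributed algorithms yield measurable and Baire measurable solutions, and it is natural to look for a converse. The weakest one worth asking for is in the spirit of Elek and Lippner \cite{EL}: from measurable solvability one wants, for each $\delta>0$, an algorithm of some finite radius which errs with probability less than $\delta$. On a Cayley graph this converse holds for problems without input, because a measurable solution on the Bernoulli shift can be approximated by block factors. With inputs, the same argument gives a separate algorithm for each distribution of the input, and Cs\'oka \cite{C} showed that knowledge of such statistics can be traded for a random variable shared by all vertices. As far as we know, it has not been decided whether one algorithm with private randomness always exists.

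We answer this in the negative, and prove that the converse is valid precisely in the amenable (for finite graphs, hyperfinite) setting. The separations in \cite{BBLW} and \cite{BGK} concern exact solutions on grids and grid-like graphs; ours concerns approximate solutions, and cannot occur on a grid. Our solutions come from a random walk confined to the orthogonal complement of a few constraints, an idea taken from discrepancy theory \cite{Ba,LM}. The obstruction combines Brouwer's theorem with a spectral gap, the latter used much as in \cite{LN}. Apart from classical results, we rely only on one theorem from \cite{CJMST}, which is needed for the statement about Baire category.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Graphs and groups}
We fix a positive integer $d$. All graphs are simple and undirected, and have degrees at most $d$. The vertex set is denoted by $V$, and the path distance (infinite between different components) by $\dist$. A ball of radius $R$ has at most $(d+1)^R$ vertices. For $C\subset V$ we let $\partial C$ be the set of edges with exactly one end in $C$. A real function on $V$ is \emph{$\kappa$-Lipschitz} if it changes by at most $\kappa$ along each edge.

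\begin{defn}
A class $\CC$ of finite graphs is \emph{monotone} if it is closed under taking subgraphs. It is \emph{hyperfinite} if for every $\delta>0$ there is a $K$ such that from each graph in $\CC$ one can delete at most $\delta\abs{V}$ edges and leave only components with at most $K$ vertices. A nonempty finite graph is \emph{$(h,K)$-expanding} if $\abs{\partial C}\ge h\abs{C}$ whenever $\abs{C}\le K$.
\end{defn}

\begin{lem}\label{lem:expanding}
If $\CC$ is monotone and not hyperfinite, then for some $h\in(0,d]$ it contains an $(h,K)$-expanding graph for every $K$.
\end{lem}
\begin{proof}
Otherwise for each $h\in(0,d]$ there is a $K$ such that every nonempty graph in $\CC$ has a set $C$ with $\abs{C}\le K$ and $\abs{\partial C}<h\abs{C}$. Cut this set off and repeat the step in the remaining graph. In total at most $h\abs{V}$ edges are deleted, so $\CC$ is hyperfinite.
\end{proof}

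The next lemma is the standard Cheeger inequality for functions with small support.

\begin{lem}\label{lem:cheeger}
If a graph is $(h,K)$-expanding and $f:V\to\R^n$ is nonzero at no more than $K$ vertices, then
\[\sum_{uv}\norm{f(u)-f(v)}^2\ge\frac{h^2}{2d}\sum_{v}\norm{f(v)}^2,\]
where the first sum runs over the edges.
\end{lem}
\begin{proof}
It is enough to treat $n=1$. We apply the expansion to the sets $\set{f^2>t}$, integrate over $t>0$, and use the Cauchy--Schwarz inequality:
\[h\sum_v f(v)^2\le\sum_{uv}\abs{f(u)^2-f(v)^2}\le\Big(\sum_{uv}(f(u)-f(v))^2\Big)^{1/2}\Big(2d\sum_v f(v)^2\Big)^{1/2}.\qedhere\]
\end{proof}

Let $G$ be a group with neutral element $e$, generated by a symmetric set $S\not\ni e$ of cardinality $d$. Its \emph{Cayley graph} has the edges $\set{g,sg}$, $s\in S$, so that right translations are automorphisms. Let $\lambda$ be the left regular representation on $\ell^2(G)$, and put
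\[M=\frac1d\sum_{s\in S}\lambda(s),\qquad \rho=\norm{M}.\]
By Kesten's theorem \cite{K}, $\rho<1$ if and only if $G$ is not amenable. For $d\ge3$ the $d$-regular tree is a Cayley graph of a non-amenable group, namely the free product of $d$ groups of order two.

\begin{lem}\label{lem:gap}
Let $(X_g)_{g\in G}$ be bounded random vectors in $\R^n$ whose joint law is invariant under right translations. Assume that $\E\ip{X_g}{X_e}=0$ for all but finitely many $g$. Then
\[\frac1d\sum_{s\in S}\E\norm{X_s-X_e}^2\ge2(1-\rho)\,\E\norm{X_e}^2.\]
\end{lem}
\begin{proof}
Put $\psi(g)=\E\ip{X_g}{X_e}$. The operator $\Psi=\sum_g\psi(g)\lambda(g)$ has the matrix entries $\psi(gh^{-1})=\E\ip{X_g}{X_h}$, so it is positive. Let $\tau(Y)=\ip{Y\delta_e}{\delta_e}$ be the canonical trace on the $C^*$-algebra generated by $\lambda(G)$. Then
\[\frac1d\sum_{s\in S}\psi(s)=\tau(M\Psi)=\tau(\Psi^{1/2}M\Psi^{1/2})\le\rho\,\tau(\Psi)=\rho\,\psi(e).\]
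Since $\E\norm{X_s-X_e}^2=2\psi(e)-2\psi(s)$, the claim follows.
\end{proof}

\subsection{Local problems and local algorithms}
\begin{defn}
A \emph{local problem} consists of finite sets $A$ and $B$, a positive integer $r$, and a rule. Given a graph with an \emph{input} $a:V\to A$ and an \emph{output} $b:V\to B$, the rule declares each vertex $v$ \emph{satisfied} or not, depending only on the rooted ball of radius $r$ around $v$, labeled by $a$ and $b$. A \emph{solution} for the input $a$ is an output which satisfies all vertices.
\end{defn}

\begin{defn}
In a \emph{local algorithm} of radius $R$ the vertices receive independent seeds, uniform in $[0,1]$, and $b(v)$ is a measurable function of the rooted ball of radius $R$ around $v$, labeled by the input and the seeds. On a Cayley graph the algorithm may also read the generators attached to the edges.

The \emph{error} of the algorithm on a finite graph is the maximum, over all inputs, of the expected proportion of unsatisfied vertices. On a Cayley graph it is the supremum, over all inputs, of the probability that $e$ is unsatisfied. A problem is \emph{approximable} on a Cayley graph (on a class of finite graphs) if for every $\delta>0$ some local algorithm has error less than $\delta$ on this graph (on every graph of the class).
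\end{defn}

\subsection{Borel graphs}
A graph is \emph{Borel} if $V$ is a standard Borel space and the edge relation is Borel. A subset of $V$ is \emph{invariant} if it is a union of components. By the Lusin--Novikov theorem, the distance to a Borel set is a Borel function, and so is any function determined by a ball of fixed radius labeled by a Borel input.

\begin{defn}
A local problem is \emph{solvable in measure} if for every Borel graph, every Borel input and every Borel probability measure $\mu$ on $V$, it has a Borel solution on some invariant Borel set of measure one. It is \emph{solvable in category} if the same holds with a compatible Polish topology in place of $\mu$, and with a comeager set in place of a set of measure one.
\end{defn}

No invariance of $\mu$ is assumed. Taking a measure which charges every vertex, we see that a problem solvable in measure has a solution for every input on every countable graph.

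We will need the following result of \cite[Theorem 4.8]{CJMST}, which goes back to \cite{CM}.

\begin{fct}\label{fct:asi}
Consider a Borel graph on a Polish space, and a positive integer $k$. There are Borel sets $U',U''$ whose union is invariant and comeager, and such that on each of them the relation $\dist(u,v)\le k$ generates an equivalence relation with finite classes.
\end{fct}

\section{Measurable solvability and local approximation}\label{sec:main}

This section is devoted to the following theorem.

\begin{thm}\label{thm:tree}
For every $d\ge3$ there exist a number $c>0$ and a local problem, solvable both in measure and in category, for which every local algorithm has error at least $c$ on the $d$-regular tree.
\end{thm}

The same argument identifies all Cayley graphs and all monotone classes on which measurable solvability does lead to an algorithm.

\begin{thm}\label{thm:dichotomy}
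\leavevmode
\begin{enumerate}
\item Every problem solvable in measure is approximable on a given Cayley graph of $G$ if and only if $G$ is amenable.
\item Every problem solvable in measure is approximable on a given monotone class $\CC$ if and only if $\CC$ is hyperfinite.
\end{enumerate}
Both statements remain true for problems solvable in measure and in category.
\end{thm}

One family of problems serves all these purposes. Given $0<\eps\le\frac1{10}$, put
\[N=(d+3)\left(1+\lceil256\eps^{-2}\rceil\right),\]
and fix a finite set $A$ of unit vectors in $\R^N\times\R^N$ such that every unit vector lies within $\eps/4$ of $A$.

\begin{defn}
In the problem $\Pi_\eps$ both the input and the output take values in $A$. A vertex $v$ is satisfied if
\[\abs{\ip{a(v)}{b(v)}}\le\eps\qquad\text{and}\qquad\norm{b(u)-b(v)}\le\eps\ \text{ for all neighbors $u$ of $v$}.\]
\end{defn}

So each vertex has to choose a direction almost orthogonal to its input, and adjacent vertices have to choose almost the same direction. We first solve this problem, and then show that it cannot be approximated.

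\subsection{Constructing the solutions}
We write $a=(a',a'')$, where $a',a'':V\to\R^N$.

\begin{defn}
Let $w:V\to\R^N$ and $U\subset V$. A \emph{$w$-field} on $U$ is a map $z$ from $U$ to the unit sphere of $\R^N$ such that $z(v)\perp w(v)$ for all $v\in U$, and $\norm{z(u)-z(v)}\le\eps/8$ for all adjacent $u,v\in U$.
\end{defn}

The first lemma produces a field off an exceptional set. What matters is that the probability of lying in this set can be made arbitrarily small without increasing the dimension $N$.

\begin{lem}\label{lem:walk}
Let $T\ge1$ and $w:V\to\R^N$. To every sequence $\xi=(\xi_1,\dots,\xi_T)$ of vectors in $\set{-1,1}^N$ one can assign a set $F\subset V$ and a $w$-field $z$ on $V\setminus F$, so that:
\begin{enumerate}
\item whether $v\in F$, and the value $z(v)$, depend only on $\xi$ and on the ball of radius $T$ around $v$, labeled by $w$;
\item if $\xi$ is chosen uniformly at random, then each vertex belongs to $F$ with probability at most $\exp(-T/(2N^2))$.
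\end{enumerate}
\end{lem}
\begin{proof}
We define vectors $y_t(v)\in\R^N$ recursively, starting from $y_0(v)=0$. Let $Q_t(v)$ be the orthogonal projection onto the span of $w(v)$, of $y_t(v)$, and of the vectors $y_t(u)$ for all neighbors $u$ of $v$. Its rank is at most $d+2$. Put
\[y_{t+1}(v)=y_t(v)+\xi_{t+1}-Q_t(v)\xi_{t+1},\qquad L(v)=\sum_{t=0}^{T-1}\norm{Q_t(v)\xi_{t+1}}^2.\]
Every increment at $v$ is orthogonal to $w(v)$, hence so is $y_T(v)$. It is also orthogonal to $y_t(v)$, which gives
\begin{equation}\label{eq:norm}
\norm{y_T(v)}^2=NT-L(v).
\end{equation}
If $u$ and $v$ are adjacent, then the increments at both vertices are orthogonal to $y_t(u)-y_t(v)$, and their difference equals $Q_t(v)\xi_{t+1}-Q_t(u)\xi_{t+1}$. Therefore
\begin{equation}\label{eq:edge}
\norm{y_T(u)-y_T(v)}^2=\sum_{t=0}^{T-1}\norm{Q_t(v)\xi_{t+1}-Q_t(u)\xi_{t+1}}^2\le2L(u)+2L(v).
\end{equation}

Let $F=\set{v:L(v)>(d+3)T}$. By \eqref{eq:norm}, outside $F$ we have $\norm{y_T(v)}^2\ge(N-d-3)T$, and there we put $z(v)=y_T(v)/\norm{y_T(v)}$. The nearest point projection onto a ball does not increase distances, so for adjacent $u,v\notin F$ inequality \eqref{eq:edge} yields
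\[\norm{z(u)-z(v)}^2\le\frac{4(d+3)}{N-d-3}\le\frac{\eps^2}{64}.\]
Thus $z$ is a $w$-field. Property (1) follows by induction on $t$.

The projection $Q_t(v)$ is determined by $\xi_1,\dots,\xi_t$. Given these vectors, the term $\norm{Q_t(v)\xi_{t+1}}^2$ lies in $[0,N]$, and its conditional expectation is the trace of $Q_t(v)$, which is at most $d+2$. So $v\in F$ only if a sum of $T$ martingale differences, each bounded in absolute value by $N$, exceeds $T$. Azuma's inequality now gives (2).
\end{proof}

In particular, on a finite graph the set $F$ is empty for large $T$ and a suitable $\xi$. On an infinite graph we have to combine several fields, and this is why the problem uses two copies of $\R^N$.

\begin{lem}\label{lem:glue}
Let $\alpha',\alpha'':V\to[0,1]$ be $\frac\eps8$-Lipschitz functions with $\max(\alpha',\alpha'')=1$ everywhere. Let $z'$ be an $a'$-field on $\set{\alpha'>0}$, and $z''$ an $a''$-field on $\set{\alpha''>0}$. Then $\Pi_\eps$ has a solution for the input $a$. If all these data are Borel, the solution can be taken Borel.
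\end{lem}
\begin{proof}
Extend $z'$ and $z''$ by zero, and put $x=(\alpha'z',\alpha''z'')$. Then $x(v)\perp a(v)$ and $\norm{x(v)}\ge1$. For adjacent $u,v$ we have
\begin{multline*}
\norm{\alpha'(u)z'(u)-\alpha'(v)z'(v)}\\
\le\abs{\alpha'(u)-\alpha'(v)}+\min(\alpha'(u),\alpha'(v))\norm{z'(u)-z'(v)}\le\frac\eps4,
\end{multline*}
and likewise for the second coordinate. Hence $\norm{x(u)-x(v)}\le\eps/2$, and the same bound holds for the normalized vectors. Let $b(v)$ be the first element of $A$, in a fixed order, which lies within $\eps/4$ of $x(v)/\norm{x(v)}$. Then $\abs{\ip{a(v)}{b(v)}}\le\eps/4$, and $\norm{b(u)-b(v)}\le\eps$ along every edge.
\end{proof}

\begin{lem}\label{lem:solvable}
The problem $\Pi_\eps$ is solvable in measure and in category.
\end{lem}
\begin{proof}
Fix a Borel graph with a Borel input, and put $k=\lceil8/\eps\rceil$.

Let $\mu$ be a Borel probability measure on $V$. For each $n\ge1$ apply lemma \ref{lem:walk}, with $w=a'$ if $n$ is even and $w=a''$ if $n$ is odd. Choose $T$ so large that
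\[(d+1)^{4kn}\exp(-T/(2N^2))\le2^{-n}.\]
Then each vertex lies within distance $4kn$ of the exceptional set with probability at most $2^{-n}$. By Fubini's theorem some choice of $\xi$ gives a Borel set $F_n$ and a Borel field $z_n$ on $V\setminus F_n$ such that
\begin{equation}\label{eq:small}
\mu\set{v:\dist(v,F_n)\le4kn}\le2^{-n}.
\end{equation}
Define
\[\ell(v)=\max\Big(1,\ \sup_{n\ge1}\Big(n+1-\frac{\dist(v,F_n)}{4k}\Big)\Big).\]
The Borel set $V_0=\set{\ell<\infty}$ is invariant, and $\ell$ is $\frac1{4k}$-Lipschitz on it. By \eqref{eq:small} and the Borel--Cantelli lemma, for almost every $v$ only finitely many terms of the supremum exceed $1$, so $\mu(V_0)=1$. Moreover,
\begin{equation}\label{eq:level}
\ell(v)<n+1\quad\Longrightarrow\quad v\notin F_n.
\end{equation}

Let $\varphi(t)=\min(1,\max(0,4t-1))$. For $v\in V_0$ let $t'(v)$ be the distance from $\ell(v)$ to the odd integers, and $t''(v)$ its distance to the even integers. Put $\alpha'=\varphi\circ t'$ and $\alpha''=\varphi\circ t''$. These functions are $\frac1k$-Lipschitz, and $\max(\alpha',\alpha'')=1$ because $t'+t''=1$.

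If $\alpha'(v)>0$, there is a unique even $n$ with $\abs{\ell(v)-n}<\frac34$, and $n\ge2$ since $\ell\ge1$. By \eqref{eq:level} we may put $z'(v)=z_n(v)$. Two adjacent vertices of $\set{\alpha'>0}$ use the same $n$, as $\frac34+\frac34+\frac1{4k}<2$. Hence $z'$ is an $a'$-field. In the same way the odd values of $n$ give an $a''$-field $z''$ on $\set{\alpha''>0}$. Lemma \ref{lem:glue} provides a Borel solution on $V_0$.

Now let $V$ carry a compatible Polish topology. Take the sets $U',U''$ of fact \ref{fct:asi} for the distance $2k$, and on their union define
\[\alpha'(v)=\max\Big(0,1-\frac{\dist(v,U')}k\Big),\qquad\alpha''(v)=\max\Big(0,1-\frac{\dist(v,U'')}k\Big).\]
If $u$ and $v$ are adjacent vertices of $\set{\alpha'>0}$, then any points of $U'$ nearest to $u$ and to $v$ are at distance less than $2k$ from each other. It follows that the subgraph induced on $\set{\alpha'>0}$ has finite components. Each component carries an $a'$-field, by lemma \ref{lem:walk}. To select these fields in a Borel way, fix a Borel linear order on $V$, and choose in advance one field for each of the countably many isomorphism types of finite ordered graphs with an input. We treat $\set{\alpha''>0}$ in the same manner, and apply lemma \ref{lem:glue} again.
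\end{proof}

\subsection{The obstruction}
When the input is random, the mean output of a local algorithm depends continuously on the distribution of the input. We will find a distribution under which the input points in the direction of this mean. Satisfied vertices must then deviate from the mean, and a spectral gap forces their neighbors to deviate differently. Below, $\Prob(A)$ is the simplex of probability vectors on $A$.

\begin{lem}\label{lem:brouwer}
Let $I$ be a finite set, and for $i\in I$ let $m_i$ be a continuous map from $\Prob(A)^I$ to the closed unit ball of $\R^{2N}$. There exists $\pi=(\pi_i)_{i\in I}\in\Prob(A)^I$ such that for all $i\in I$ and $a,b\in A$,
\[\pi_i(a)>0\ \text{ and }\ \ip ab\le\eps\quad\Longrightarrow\quad\norm{b-m_i(\pi)}\ge\frac25.\]
\end{lem}
\begin{proof}
For $a\in A$ and $\norm m\le1$ put $f_a(m)=\max(0,\ip am-\norm m+\eps)$. For every $m$ at least one of these numbers is positive: if $m\ne0$, take $a$ within $\eps/4$ of $m/\norm m$. So the formula
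\[\Phi(\pi)_i(a)=\frac{f_a(m_i(\pi))}{\sum_{c\in A}f_c(m_i(\pi))}\]
defines a continuous map of $\Prob(A)^I$ into itself. Let $\pi$ be a fixed point, given by Brouwer's theorem, and write $m=m_i(\pi)$. If $\pi_i(a)>0$, then $\ip am>\norm m-\eps$. If in addition $\ip ab\le\eps$, then
\[\norm{b-m}\ge\ip a{m-b}\ge\norm m-2\eps.\]
We also have $\norm{b-m}\ge1-\norm m$. Adding the two inequalities, we obtain $\norm{b-m}\ge\frac12-\eps\ge\frac25$.
\end{proof}

\begin{lem}\label{lem:lower}
Consider a local algorithm of radius $R$, in one of two situations:
\begin{enumerate}
\item it runs on a Cayley graph with $\rho<1$, and $\gamma=1-\rho$;
\item it runs on an $(h,(d+1)^R)$-expanding graph, and $\gamma=h^2/(2d^2)$.
\end{enumerate}
If $\eps\le\gamma/10$, then its error for the problem $\Pi_\eps$ is at least $\gamma/15$.
\end{lem}
\begin{proof}
In both cases $\gamma\le1$. We will produce a random input for which the failure probability $p$ (averaged over the vertices in the second case) satisfies
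\begin{equation}\label{eq:main}
\frac8{25}\gamma(1-p)\le\eps^2+4p.
\end{equation}
As $\eps^2\le\gamma/100$, this gives $0.31\gamma\le4.32p$, and so $p\ge\gamma/15$. The error of the algorithm is at least $p$, so the lemma will follow.

(1) Let the inputs be independent with a common law $\pi$, and independent of the seeds. The mean $m(\pi)=\E\,b(e)$ is a polynomial in $\pi$, because $b(e)$ depends on finitely many inputs. Choose $\pi$ by lemma \ref{lem:brouwer}, with a one-element set $I$. Let $p$ be the probability that $e$ is unsatisfied, and put $X_g=b(g)-m(\pi)$. Almost surely $\norm{X_e}\ge\frac25$ whenever $e$ is satisfied, hence
\[\E\norm{X_e}^2\ge\frac4{25}(1-p).\]
The law of $(X_g)$ is invariant under right translations. The vectors $X_g$ have mean zero, and $X_g$ is independent of $X_e$ when $\dist(g,e)>2R$. By lemma \ref{lem:gap},
\[\frac1d\sum_{s\in S}\E\norm{b(s)-b(e)}^2\ge\frac8{25}\gamma(1-p).\]
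On the other hand $\norm{b(s)-b(e)}$ never exceeds $2$, and it is at most $\eps$ when $e$ is satisfied. This proves \eqref{eq:main}.

(2) Let the inputs be independent of each other and of the seeds, with the law $\pi_v$ at the vertex $v$. The means $m_v(\pi)=\E\,b(v)$ are again polynomials. Choose $\pi$ by lemma \ref{lem:brouwer} with $I=V$. Let $p_v$ be the probability that $v$ is unsatisfied, and $p$ the average of these numbers. As before,
\[\E\norm{b(v)-m_v(\pi)}^2\ge\frac4{25}(1-p_v).\]
Enumerate the vertices as $v_1,\dots,v_n$. Let $\CF_j$ be the $\sigma$-algebra generated by the inputs and seeds at $v_1,\dots,v_j$, and put
\[D_j(v)=\E(b(v)\mid\CF_j)-\E(b(v)\mid\CF_{j-1}).\]
By independence, $D_j(v)=0$ unless $\dist(v,v_j)\le R$, so lemma \ref{lem:cheeger} applies to each function $D_j$. Using the orthogonality of martingale differences twice, we get
\begin{align*}
\sum_{uv}\E\norm{b(u)-b(v)}^2&\ge\sum_j\E\sum_{uv}\norm{D_j(u)-D_j(v)}^2\ge\frac{h^2}{2d}\sum_j\sum_v\E\norm{D_j(v)}^2\\
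&=\frac{h^2}{2d}\sum_v\E\norm{b(v)-m_v(\pi)}^2\ge d\gamma\cdot\frac4{25}(1-p)n.
\end{align*}
Counting each edge from both ends, we bound the left-hand side from above by $\frac d2\sum_v(\eps^2+4p_v)=\frac d2(\eps^2+4p)n$. This is again \eqref{eq:main}.
\end{proof}

In case (2) we used only that $b(v)$ is a function of the inputs and seeds within distance $R$ of $v$. The bound therefore applies also to algorithms which are told the whole graph in advance. For example, on an $(h,n/2)$-expanding graph with $n$ vertices, an error below $\gamma/15$ requires $R>\log_{d+1}(n/2)$. The situation changes completely if the vertices may share the random sequence $\xi$. Rounding the vectors $(z(v),0)$ from lemma \ref{lem:walk}, applied with $w=a'$, gives a procedure of radius $T$ which fails at each vertex of each graph with probability at most $(d+1)\exp(-T/(2N^2))$.

The two theorems can now be assembled.

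\begin{proof}[Proof of Theorem \ref{thm:tree}]
View the $d$-regular tree as a Cayley graph of a non-amenable group, and put $\gamma=1-\rho>0$. The problem $\Pi_{\gamma/10}$ is solvable in measure and in category by lemma \ref{lem:solvable}. By lemma \ref{lem:lower} we can take $c=\gamma/15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
If $G$ is not amenable, the preceding proof applies without change. If $\CC$ is not hyperfinite, take $h$ from lemma \ref{lem:expanding} and put $\gamma=h^2/(2d^2)$. For every $R$ the class contains an $(h,(d+1)^R)$-expanding graph, so by lemma \ref{lem:lower} the problem $\Pi_{\gamma/10}$ is not approximable on $\CC$.

The remaining implications use standard local partitions (compare \cite{HKNO}), and we include the arguments for completeness. Fix $\delta>0$ and a problem with checking radius $r$ which is solvable in measure. We will only use that it has a solution for every input on every countable graph.

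Suppose that $G$ is amenable, and let $W$ be the ball of radius $r$ around $e$. Choose a finite nonempty set $F\subset G$ with $\abs{Fw\bigtriangleup F}<\delta\abs F$ for all $w\in W$, and put $E=F^{-1}$. For each block $P\in A^{WE}$ fix a block $\sigma(P)\in B^{WE}$ which, together with $P$, satisfies all vertices of $E$. Such a block is obtained by extending $P$ to an input on $G$ and restricting a solution. Let $c(g)$ be the vertex of $Fg$ with the smallest seed, so that $gc(g)^{-1}\in E$. Define
\[b(g)=\sigma(P_g)\big(gc(g)^{-1}\big),\qquad\text{where } P_g(x)=a(xc(g))\text{ for }x\in WE.\]
This is a local algorithm, and $e$ is satisfied whenever $c(w)=c(e)$ for all $w\in W$. The latter condition fails with probability at most $\delta\abs W$. Since $\delta$ is arbitrary, the problem is approximable.

Finally, suppose that $\CC$ is hyperfinite, and let $K$ correspond to $\delta/4$ in the definition of hyperfiniteness. Call a connected set $C$ \emph{loose} if $\abs C\le K$ and $\abs{\partial C}\le\delta\abs C$. In every graph of $\CC$ at least half of the vertices lie in loose sets, because the boundaries of the components given by hyperfiniteness have total size at most $\delta\abs V/2$.

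We remove loose sets in rounds, splitting each seed into independent parts, one for each round. In a given round a vertex acts if it lies in a loose set of the remaining graph and has the smallest current seed within distance $2K$. It then removes one such set, with ties broken by the seeds. The sets removed in one round are disjoint. The remaining graph belongs to $\CC$, so in expectation each round removes at least the proportion $\frac12(d+1)^{-2K}$ of its vertices. After a number of rounds depending only on $d$, $K$ and $\delta$, the expected number of remaining vertices is at most $\delta\abs V$. Also, at most $\delta\abs V$ edges have been cut.

Each removed set $C$ now chooses an output on $C$ which satisfies all vertices whose ball of radius $r$ is contained in $C$. Such an output exists, since the whole graph has a solution, and it can be found by inspecting a bounded neighborhood of $C$. The remaining vertices choose arbitrarily. An unsatisfied vertex lies within distance $r$ of a remaining vertex or of an end of a cut edge, so the error is at most $3\delta(d+1)^r$. Hence the problem is approximable on $\CC$.
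\end{proof}

We do not know whether $\Pi_\eps$ has a Borel solution on every Borel graph with no set discarded. Thus the theorems above do not settle the analogous question for Borel solvability.

\begin{thebibliography}{99}

\bibitem{BGK} A. Balliu, M. Ghaffari, F. Kuhn, A. Modanese, D. Olivetti, M. Rabie, J. Suomela and J. Uitto, \emph{Shared randomness helps with local distributed problems}, arXiv preprint, 2024.

\bibitem{Ba} N. Bansal, \emph{Constructive algorithms for discrepancy minimization}, Proc. 51st IEEE FOCS (2010), 3--10.

\bibitem{BBLW} K. Berlow, A. Bernshteyn, C. Lyons and F. Weilacher, \emph{Separating complexity classes of LCL problems on grids}, arXiv preprint, 2025.

\bibitem{B} A. Bernshteyn, \emph{Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics}, Invent. Math. 233 (2023), 495--542.

\bibitem{CJMST} C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. 172 (2023), 3175--3226.

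\bibitem{CM} C. Conley and B. Miller, \emph{A bound on measurable chromatic numbers of locally finite Borel graphs}, Math. Res. Lett. 23 (2016), 1633--1644.

\bibitem{C} E. Cs\'oka, \emph{Random local algorithms}, arXiv preprint, 2012.

\bibitem{EL} G. Elek and G. Lippner, \emph{Borel oracles. An analytical approach to constant-time algorithms}, Proc. Amer. Math. Soc. 138 (2010), 2939--2947.

\bibitem{HKNO} A. Hassidim, J. Kelner, H. Nguyen and K. Onak, \emph{Local graph partitions for approximation and testing}, Proc. 50th IEEE FOCS (2009), 22--31.

\bibitem{K} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959), 146--156.

\bibitem{LM} S. Lovett and R. Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. 44 (2015), 1573--1582.

\bibitem{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. 32 (2011), 1115--1125.

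\end{thebibliography}

\end{document}
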